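\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathsf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title[An anharmonic chain without artificial viscosity]{Shocks and Large Deviations for an Anharmonic Chain without Artificial Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler scaling of a chain of anharmonic oscillators with a conservative nearest neighbor noise. Past the formation of shocks, the equations of isothermal elastodynamics have been derived from this model when the intensity of the noise diverges faster than the square root of the number of particles. Here the intensity is an arbitrary constant. On an event expressing an a priori bound for the large oscillations of the profile, we prove exponential tightness in the strong $L_2$ topology, superexponential concentration on weak solutions, and the Jensen--Varadhan upper bound. Whenever that bound holds with high probability, all hydrodynamic limit points are therefore weak solutions satisfying the entropy inequality. The a priori bound itself is not proved. Compensated compactness is replaced by a Riccati inequality which uses only the thermodynamic entropy.
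\end{abstract}

\maketitle

\section{Introduction}

Under Euler scaling, the conserved quantities of a stochastic particle system should obey a hyperbolic system of conservation laws. The relative entropy method proves this as long as the solution is smooth \cite{Y,OVY}. Once shocks appear, one has to rule out oscillations on the scales between the microscopic and the macroscopic one, that is, to prove a two-blocks estimate. For attractive systems with one conserved quantity, coupling is available \cite{R}.

The large deviations are expected to take place on weak solutions, at a cost equal to the entropy produced. This picture is due to Jensen and Varadhan \cite{J,V}, and the full principle for the totally asymmetric exclusion process was obtained by Quastel and Tsai \cite{QT}. Mariani \cite{M} proved the upper bound, and part of the lower bound, for scalar stochastic PDEs whose noise is weaker than that of a particle system. He left aside systems of conservation laws. We consider here a system, with noise of the strength found in particle models.

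\subsection{The anharmonic chain}
Our model is a ring of $N$ anharmonic springs with a Ginzburg--Landau noise of intensity $\sigma$, which conserves length and momentum. Its expected limit is the $p$-system
\begin{equation}\label{e:p}
\partial_t r=\partial_x p,\qquad \partial_t p=\partial_x\tau(r).
\end{equation}
Fritz \cite{F} and Marchesani and Olla \cite{MO} showed that the limit points are weak solutions to \eqref{e:p}, shocks included, by a stochastic version of compensated compactness; see also \cite{FT}. They need an \emph{artificial viscosity}, namely $\sqrt N\ll\sigma\ll N$, so that the microscopic dynamics is dominated by the noise. The reason is that compensated compactness \cite{DP} requires a bound on the production of many Lax entropies. For fixed $\sigma$, the only entropy with an evident microscopic meaning is the thermodynamic one.

\subsection{Outline of the results}
We let $\sigma>0$ be any constant, and we do not assume weak anharmonicity. Our estimates hold on an event $\mc A_N$. In the simplest case, $\mc A_N$ says that the averages over blocks of $N^{1/4}$ sites stay in a small ball, independent of $N$, up to a polynomially small error in mean square. Like the $L_\infty$ hypothesis of compensated compactness, this condition leaves the oscillations inside the ball unrestricted. In general the center of the ball may be any profile of bounded variation, so large data and strong shocks are allowed.

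Theorem~\ref{t:main} states that, on $\mc A_N$ and up to a superexponentially small probability, the profile is strongly close to a weak solution with some Besov regularity. It also gives the Jensen--Varadhan upper bound. Thus the removal of the artificial viscosity is reduced to an a priori bound.

Three things are not proved. We do not show that $\mc A_N$ is typical, although we expect it for data of small oscillation, in view of the deterministic theory \cite{GL}. Hence the hydrodynamic limit in Corollary~\ref{c:hydro} is conditional. As in \cite{F,MO}, we do not show that the limit point is unique; one entropy inequality need not suffice for this \cite{Kr}. Finally, we give no large deviations lower bound.

\subsection{Outline of the proof}
We first show that in most space-time windows a coarse grained field satisfies the conservation laws and the entropy balance, with a small error, along \emph{all} Lipschitz curves at once. The starting point is the evolution of the relative entropy of marginals, as in \cite{J,V,Ko}.

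In such a window we follow a curve whose speed is a function of the local state. This device comes from the shifts of the relative entropy theory of shocks \cite{LV,KV}. Following Dafermos' argument for continuous solutions of scalar laws \cite{D}, we compare the masses on the two sides of the curve. We show that their difference, corrected by a relative entropy, satisfies a Riccati inequality. It follows that a wave of amplitude $\delta$ and width $y$ can survive only if waves of comparable amplitude and of width $\delta^{1/4}y$ fill a substantial part of its path. The loss in amplitude is a constant, while the gain in scale is a power of $\delta$. This closes an estimate in a Besov norm.

\section{Main results}

\subsection{Notation}
Fix $T>0$. We set $\bb T=\bb R/\bb Z$, $\Theta=[0,T]\times\bb T$ and $\Theta_N=[0,TN]\times(\bb R/N\bb Z)$. A sequence $(\xi_i)$ is identified with the step function $x\mapsto\xi_{\lfloor x\rfloor}$. We fix a smooth probability density $\chi$ supported in $[-1,1]$ and let $\chi_\ell=\ell^{-1}\chi(\cdot/\ell)$. Relative entropy is denoted by $\Ent$, and $\lesssim$ denotes inequality up to a constant factor.

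\subsection{The stochastic chain}
Let $\xi_i=(r_i,p_i)$, $i\in\bb Z/N\bb Z$, solve
\begin{equation}\label{e:sde}
\begin{gathered}
d\xi_i=(J_i-J_{i-1})\,dt+\sqrt{2\sigma}\,(dB_i-dB_{i-1}),\\
J_i=(p_{i+1},V'(r_i))+\sigma(\ms m_{i+1}-\ms m_i),\qquad \ms m_i=(V'(r_i),p_i),
\end{gathered}
\end{equation}
where the $B_i$ are independent planar Brownian motions. We assume:
\begin{itemize}
\item[\textbf{H1)}] $V$ is smooth, $\inf V''>0$, and each derivative of $V$ of order at least two is bounded.
\item[\textbf{H2)}] $\sigma>0$ does not depend on $N$.
\end{itemize}
Adding a linear function to $V$ does not change \eqref{e:sde}, so we suppose that the probability measure $\pi_0\propto e^{-V(r)-p^2/2}dr\,dp$ is centered. The product $\pi=\pi_0^{\otimes N}$ is invariant. We also assume:
\begin{itemize}
\item[\textbf{H3)}] The initial law $\mu_N$ satisfies $\int(d\mu_N/d\pi)^2d\pi\le e^{C_0N}$ for some $C_0$.
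\end{itemize}
Local Gibbs states with a bounded profile satisfy \textbf{H3)}. Let $\bb P_N$ be the law of the process. The block averages and the empirical profile are
\[
u^\ell(t,\cdot)=\chi_\ell*\xi(t),\qquad u_N(t,x)=u^{\ell_N}(Nt,Nx),\qquad \ell_N=\lceil N^{1/4}\rceil .
\]

\subsection{The macroscopic equations}
For $u=(r,p)$, let $\eta(u)=F(r)+p^2/2$ be the Cram\'er transform of $\pi_0$, and set
\[
\tau=F',\qquad f(u)=(p,\tau(r)),\qquad q(u)=p\,\tau(r).
\]
The function $\tau$ is analytic and $\inf V''\le\tau'\le\sup V''$. Unless $V$ is quadratic, the zeros of $\tau''$ are isolated. A \emph{weak solution} is a function $u\in L_2(\Theta)$ with $\partial_tu=\partial_xf(u)$ in the sense of distributions. The entropy production is
\[
P_\varphi(u)=-\iint\big[\eta(u)\,\partial_t\varphi-q(u)\,\partial_x\varphi\big]\,dt\,dx .
\]
The Jensen--Varadhan functional is
\[
H(u)=\sup\big\{P_\varphi(u):\ \varphi\in C^\infty_{\rm c}((0,T)\times\bb T),\ 0\le\varphi\le1\big\}
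\]
if $u$ is a weak solution, and $H(u)=+\infty$ otherwise. It vanishes exactly on the weak solutions with $\partial_t\eta(u)-\partial_xq(u)\le0$.

\subsection{Large deviations and hydrodynamic limit}
Given $\mc K\subset\bb R^2$ compact and $M,\theta,\delta_0>0$, let $\mc A_N$ be the event that
\begin{equation}\label{e:A}
\iint_\Theta\big(|u_N-\bar u|-\delta_0\big)_+^2\,dt\,dx\le N^{-\theta}
\end{equation}
for some $\bar u:\Theta\to\mc K$ of total variation at most $M$. The function $\bar u$ may depend on $N$ and on the realization.

\begin{theorem}\label{t:main}
Let $\mc K$ be a compact rectangle on which $\tau''(r)\ne0$, and let $\theta>0$. There exist $\delta_0,\alpha>0$, depending only on $V,\mc K,\theta$, such that the following holds for all $\sigma,T,M>0$.
\begin{itemize}
\item[(i)] For each $K>0$ there is a compact set $\mc C_K\subset L_2(\Theta)$ of bounded weak solutions such that, for every open set $\mc O\supset\mc C_K$,
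\[
\varlimsup_N\frac1N\log\bb P_N\big(\mc A_N,\ u_N\notin\mc O\big)\le-K .
\]
Its elements, extended by zero, satisfy $\|u(\cdot+Z)-u\|_{L_2}\le C_K|Z|^\alpha$ for $Z\in\bb R^2$.
\item[(ii)] For every closed set $\mc C\subset L_2(\Theta)$,
\[
\varlimsup_N\frac1N\log\bb P_N\big(\mc A_N,\ u_N\in\mc C\big)\le-\inf_{\mc C}H .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:hydro}
Suppose moreover that $\bb P_N(\mc A_N)\to1$. Then the laws of $u_N$ are tight in the strong topology of $L_2(\Theta)$, and every limit point is concentrated on bounded weak solutions to \eqref{e:p} satisfying the entropy inequality. If $u_N(0)$ converges weakly to $u_0$ in probability, these solutions have initial datum $u_0$.
\end{corollary}

\section{Proofs}

Decreasing $\theta$ enlarges $\mc A_N$, so we assume $\theta\le1/20$.

\subsection{A local second law}\label{s:law}
In this subsection and the next, constants may depend on $V,\mc K,\theta,\sigma,T,\chi$. Let $\bb P$ be the law of the stationary process on $[-N,(T+1)N]$. We call $\bb Q$ \emph{regular} if $d\bb Q/d\bb P=\Phi(\xi(t_1),\dots,\xi(t_n))$, with $\Phi\in C_b^\infty$ bounded away from zero. Under $\bb Q$ the $B_i$ have bounded drifts $v_i$. The density $\varrho_t$ of $\xi(t)$ with respect to $\pi$ is bounded away from zero and belongs to $C_b^\infty$, by the smoothness of the forward and backward stochastic flows. This justifies the computations below.

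Let $\ms g_i=\nabla_{\xi_i}\log\varrho_t$, let $\|\cdot\|$ be the norm of $L_2(\bb Q)$, and set
\[
d_i(t)=\|\ms g_{i+1}-\ms g_i\|^2+\|v_i\|^2 .
\]
By Girsanov's theorem, $\Ent(\bb Q|\bb P)$ is the sum of the initial entropy and of $\frac12\int\sum_i\|v_i\|^2dt$. The time derivative of $\Ent(\varrho_t\pi|\pi)$ is at most $\sum_i(\|v_i\|^2-\frac\sigma2\|\ms g_{i+1}-\ms g_i\|^2)$. Therefore
\begin{equation}\label{e:dir}
\int\sum_id_i(t)\,dt\lesssim\Ent(\bb Q|\bb P).
\end{equation}
If $\mc F\in L_2(\bb P)$ is a function of the path of $\xi$, and $\bb E^{\bb Q}\mc F\le a_0+a_1\Ent(\bb Q|\bb P)$ for all regular $\bb Q$, then
\begin{equation}\label{e:tilt}
\bb P(\mc F\ge a_0+a_1s)\le e^{-s}.
\end{equation}
Indeed, the density of $\bb P$ conditioned on this event can be approximated in $L_2(\bb P)$ by regular densities.

For an integer $\ell\le\ell_N$, let $\tilde\chi=\chi_\ell*\mathbf 1_{[0,1]}$, $J^\ell=\tilde\chi*J$, and
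\begin{gather*}
X_0(t,x)=\sup_{|x'-x|\le\ell}\big(|J^\ell-f(u^\ell)|+\ell|\partial_xJ^\ell|+\ell|\partial_xu^\ell|\big)(t,x'),\\
\eps(t,x)^2=\ell^{-1}+\ell\sum_{|i-x|\le10\ell}d_i(t).
\end{gather*}
We write $\ms m_I$ and $\ms g_I$ for averages over a set $I$ of sites. The following local equilibrium estimate is proved in the appendix.

\begin{lemma}\label{l:loc}
If $I$ is an interval of $\ell$ sites contained in $[x-5\ell,x+5\ell]$, then
\[
\|\ms m_I-\eta'(u^\ell(t,x))\|+\|X_0(t,x)\|\lesssim\eps(t,x).
\]
Moreover $\int_0^N\|u^\ell-u^{\ell_N}\|^2dx\lesssim N/\ell+\ell_N^2\sum_id_i$.
\end{lemma}

Let $L\ge10\ell$ be an integer. A \emph{staircase} is a union $\Sigma$ of rectangles $[jL,(j+1)L)\times I_j$, over finitely many consecutive $j$. Here the $I_j$ are nonempty half open intervals of length at most $N/2$, with endpoints in $L\bb Z$, and consecutive ones intersect. Let $\mc N$ be the $2L$-neighborhood of $\partial\Sigma$, and let
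\[
\varphi_\Sigma=L^{-2}\int_{[0,L]^2}\mathbf 1_{\Sigma+Z}\,dZ .
\]

\begin{lemma}\label{l:law}
With $\mc E=\eps(\|u^\ell\|+\eps)+(\ell/L)\|u^\ell\|^2$,
\[
\bb E^{\bb Q}P_{\varphi_\Sigma}(u^\ell)\le\frac12\int\sum_i\varphi_\Sigma(t,i)\|v_i\|^2dt+\frac CL\iint_{\mc N}\mc E .
\]
\end{lemma}

\begin{proof}
Let $I$ be an interval with $\ell\le|I|\le N/2$. Denote by $\mc H_I(t)$ the entropy of the marginal of $\varrho_t\pi$ on $I$, relative to $\pi_0^{\otimes I}$, and by $\bb E_I$ the $\bb Q$-expectation conditioned on $(\xi_i(t))_{i\in I}$. The logarithmic gradient of the marginal density is $(\bb E_I\ms g_i)_{i\in I}$. For $j\notin I$, integration by parts in $\xi_j$ gives $\bb E_I\ms g_j=\bb E_I\ms m_j$.

Let $i$ be an endpoint of $I$ and $j\notin I$ its neighbor. We claim that
\begin{equation}\label{e:end}
\|\bb E_I\ms g_i-\eta'(u^\ell(i))\|+\|\bb E_I\ms m_j-\eta'(u^\ell(i))\|\lesssim\eps(t,i).
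\end{equation}
Let $I'\subset I$ and $I''\subset I^c$ be the blocks of $\ell$ sites on the two sides of this end. Both $\ms g_i$ and $\ms g_j$ are within $\eps$ of $\ms g_{I''}$ in $L_2(\bb Q)$. By Lemma~\ref{l:loc}, $\bb E_I\ms g_{I''}=\bb E_I\ms m_{I''}$ is within $C\eps$ of $\bb E_I\ms m_{I'}=\ms m_{I'}$, which is within $C\eps$ of $\eta'(u^\ell(i))$. This proves \eqref{e:end}.

\emph{Variation in time.} Let $I=\{i_1,\dots,i_2\}$. The derivative of $\mc H_I$ is the expectation of the generator, with the drifts $v_i$, applied to the logarithm of the marginal density. The noise on an interior bond contributes
\[
-\sigma\|\bb E_I(\ms g_{i+1}-\ms g_i)\|^2-\sqrt{2\sigma}\,\bb E^{\bb Q}\big[v_i\cdot\bb E_I(\ms g_{i+1}-\ms g_i)\big]\le\tfrac12\|v_i\|^2 .
\]
By \eqref{e:end}, the noise on a boundary bond $(i,i+1)$ contributes at most $C\sqrt{d_i}\,(\|u^\ell\|+\eps)$. The Hamiltonian part of the generator is the sum over $i$ of the vector fields $V'(r_i)\partial_{p_i}-p_i\partial_{r_i}$ and $p_{i+1}\partial_{r_i}-V'(r_i)\partial_{p_{i+1}}$, each of which preserves $\pi$. Only the two crossing the boundary contribute, and they give
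\[
\bb E^{\bb Q}\big[\bb E_Ip_{i_2+1}\;\bb E_I\ms g^r_{i_2}\big]-\bb E^{\bb Q}\big[\bb E_IV'(r_{i_1-1})\;\bb E_I\ms g^p_{i_1}\big].
\]
Hence, by \eqref{e:end},
\begin{equation}\label{e:dt}
\frac d{dt}\mc H_I\le\frac12\sum_{i\in I}\|v_i\|^2+\bb E^{\bb Q}\big[q(u^\ell(i_2))-q(u^\ell(i_1))\big]+C\mc E(i_1)+C\mc E(i_2).
\end{equation}

\emph{Variation in space.} With $j,I'$ as above, let $\ms p$ be the conditional law of $\xi_j$ given the sites in $I$. Let $\ms p'\propto e^{\ms m_{I'}\cdot\xi}\pi_0$, whose mean $u'$ solves $\eta'(u')=\ms m_{I'}$. Then
\[
\Ent(\ms p|\pi_0)=\Ent(\ms p|\ms p')+\eta(u')+\ms m_{I'}\cdot\Big(\int\xi\,d\ms p-u'\Big).
\]
The logarithmic Sobolev inequality for $\ms p'$, together with \eqref{e:end} for $I\cup\{j\}$, gives $\bb E^{\bb Q}\Ent(\ms p|\ms p')\lesssim\eps^2$. Since $\ms p'$ is subgaussian, $|\int\xi\,d\ms p-u'|^2\lesssim\Ent(\ms p|\ms p')$. Also $\|u'-u^\ell(j)\|\lesssim\eps$. Therefore
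\begin{equation}\label{e:dx}
\big|\mc H_{I\cup\{j\}}-\mc H_I-\bb E^{\bb Q}\eta(u^\ell(j))\big|\lesssim\mc E(j).
\end{equation}
By superadditivity, the entropy of a block of $\ell$ sites is at most its conditional entropy given an adjacent block. By \eqref{e:dx}, it is thus at most the sum of $C(\|u^\ell\|^2+\eps^2)$ over the block. If $|I|\ge L$, start from the block in $I$ for which this sum is least and add the other sites one at a time. We obtain
\begin{equation}\label{e:tot}
\Big|\mc H_I-\sum_{i\in I}\bb E^{\bb Q}\eta(u^\ell(i))\Big|\lesssim\sum_{i\in I}\mc E(i).
\end{equation}

Now integrate \eqref{e:dt} on each rectangle of $\Sigma+Z$ and sum. Between consecutive rectangles use \eqref{e:dx}, and at the first and last times use \eqref{e:tot}. All errors are supported on $\partial\Sigma+Z$. Passing from sites to the neighboring real points gives errors of the same form, by the bound on $X_0$. Averaging over $Z$ proves the lemma.
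\end{proof}

\subsection{Bounds along all curves}\label{s:curves}
We modify $u^\ell$ to make it differentiable in time. Let
\begin{align*}
\tilde u&=u^\ell+\frac{\sqrt{2\sigma}}\ell\,\partial_x\tilde\chi*\int_0^\ell\big(B(t+s)-B(t)\big)ds,\\
R&=J^\ell+\frac{\sqrt{2\sigma}}\ell\,\tilde\chi*\big(B(t+\ell)-B(t)\big)-f(\tilde u).
\end{align*}
By \eqref{e:sde}, the field $u=\tilde u$ is $C^1$ and satisfies
\begin{equation}\label{e:R}
\partial_tu=\partial_x\big(f(u)+R\big),\qquad \partial_t\eta(u)-\partial_x\big(q(u)+\eta'(u)\cdot R\big)=\Pi,
\end{equation}
where $\Pi=-\eta''(u)\partial_xu\cdot R$. Set $X=X_0+X_1$, with
\[
X_1(t,x)^2=\ell^{-3}\sum_{|i-x|\le4\ell}\ \sup_{s\le\ell}|B_i(t+s)-B_i(t)|^2 .
\]
For $|x'-x|\le\ell$ we have
\begin{equation}\label{e:X}
\big(|\tilde u-u^\ell|+|R|+\ell|\nabla_{t,x}\tilde u|\big)(t,x')\lesssim X(t,x).
\end{equation}
In particular $|\Pi|\lesssim X^2/\ell$.

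Let $\Lambda\ge1$ be the constant fixed after Lemma~\ref{l:point}; it depends only on $V$ and $\mc K$. An \emph{$h$-window} is a translate $W\subset\Theta_N$ of $[-3h,3h]\times[-4\Lambda h,4\Lambda h]$ by a point of $h\bb Z^2$. A \emph{strip} is a set
\[
\Omega=\{t_1<t<t_2,\ \gamma(t)-l<x<\gamma(t)\},
\]
where $l>0$ and $\gamma$ is $\Lambda$-Lipschitz. The \emph{defect} of $W$ is the least $\vartheta$ such that, for all strips $\Omega\subset W$,
\begin{equation}\label{e:def}
\int_{t_1}^{t_2}|R(t,\gamma(t))|^2dt\le\vartheta h,\qquad
\Big|\iint_\Omega\Pi\Big|\le\vartheta\Big(h+\int_{\partial\Omega}|u|^2\Big).
\end{equation}
The last integral is with respect to arclength.

\begin{proposition}\label{p:good}
For each $K>0$ there are $\lambda_*>0$ and events $\mc G_N$, with $\bb P(\mc G_N^c)\le e^{-KN}$ for large $N$, on which
\begin{equation}\label{e:G0}
\iint_{\Theta_N}|\partial_xu^{\ell_N}|^2\le N^{3/2}
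\end{equation}
and the following holds for each $\lambda\in[N^{-4/5},\lambda_*]$ which is a power of $2$, with $\ell=\lceil\lambda^{-\theta}\rceil$.
\begin{itemize}
\item[(a)] $\iint_{\Theta_N}\big(|R|^2+|\tilde u-u^{\ell_N}|^2\big)\le\lambda^{\theta/2}N^2$.
\item[(b)] If $h/N\in[\lambda,\lambda^{3/4}]$ is a power of $2$, the $h$-windows with defect larger than $\lambda^{\theta/5}$ cover an area at most $\lambda^{\theta/4}N^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\lambda$ and $h$, and let $L=\lceil\ell^{3/2}\rceil$. For $\lambda_*$ small and $N$ large, $10\ell\le L\le h$. Let $n=(N/h)^2$; there are at most $Cn$ windows, and they have bounded overlap.

The squares of the $L$-grid which meet a strip form a staircase of perimeter $O(h)$. Each window gives rise to at most $e^{Ch/L}$ such staircases. Let $\mc N'$ be the $C_1L$-neighborhood of $\partial\Sigma$, with $C_1$ large, and set
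\[
Y_W=\frac1h\max_\Sigma\Big\{\Big(|P_{\varphi_\Sigma}(u^\ell)|-\frac{C_1}{\sqrt\ell\,L}\iint_{\mc N}|u^\ell|^2\Big)_++\frac1\ell\iint_{\mc N'}X^2\Big\}.
\]
We claim that
\begin{equation}\label{e:Y}
\bb P\Big(\sum_WY_W>Cn\ell^{-1/2}\Big)\le4e^{-nh/L}.
\end{equation}
Choose at most one staircase in each window. We have $\mc E\lesssim\ell^{-1/2}\|u^\ell\|^2+\ell^{1/2}\eps^2$ and $\ell^{1/2}/L\le1/\ell$. By \eqref{e:dir},
\[
\sum_\Sigma\frac1\ell\iint_{\mc N'}\eps^2\lesssim nh\ell^{-1/2}+\ell\,\Ent(\bb Q|\bb P).
\]
By Lemmas~\ref{l:loc} and~\ref{l:law}, the same bound holds for the $\bb Q$-expectations of
\[
\sum_\Sigma\Big(P_{\varphi_\Sigma}(u^\ell)-\frac{C_1}{\sqrt\ell\,L}\iint_{\mc N}|u^\ell|^2\Big)\quad\text{and}\quad\sum_\Sigma\frac1\ell\iint_{\mc N'}X_0^2 .
\]
By \eqref{e:tilt}, each of these sums exceeds $C(nh\ell^{-1/2}+\ell s)$ with probability at most $e^{-s}$. The same is true with $-P_{\varphi_\Sigma}$ in place of $P_{\varphi_\Sigma}$, because the stationary process is invariant under $(t,p)\mapsto(-t,-p)$. It is also true with $X_1$ in place of $X_0$. Indeed $\sum_\Sigma\iint_{\mc N'}X_1^2$ is at most a constant times a sum of $O(nhL/\ell)$ of the variables $\ell^{-1}(\operatorname{osc}_{[j\ell,(j+1)\ell]}B_i)^2$, which are i.i.d.\ with an exponential moment. There are at most $e^{Cnh/L}$ choices of the staircases. Taking for $s$ a large multiple of $nh/L$ proves \eqref{e:Y}.

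We next show that the defect of $W$ is at most $C(Y_W+\ell^{-1/2})$. Let $\Omega\subset W$ be a strip, $\Sigma$ its staircase and $\varphi=\varphi_\Sigma$. The set $\mc N'$ contains $\{\varphi\ne\mathbf 1_\Omega\}$ and the $\ell$-neighborhood of $\partial\Omega$. So \eqref{e:X} gives the first bound in \eqref{e:def}, and also the second if $\operatorname{diam}\Omega<L$. Otherwise, by \eqref{e:R} and \eqref{e:X},
\[
\Big|\iint_\Omega\Pi\Big|\le|P_\varphi(u^\ell)|+\frac CL\iint_{\mc N}X|\tilde u|+\frac C\ell\iint_{\mc N'}X^2\lesssim hY_W+\frac1{\sqrt\ell\,L}\iint_{\mc N}|\tilde u|^2 .
\]
Every point of $\mc N$ is within $CL$ of an arc of $\partial\Omega$ of diameter comparable to $L$. The Poincar\'e inequality on squares of side $CL$ therefore gives
\[
\frac1L\iint_{\mc N}|\tilde u|^2\lesssim\int_{\partial\Omega}|\tilde u|^2+L\iint_{\mc N'}|\nabla\tilde u|^2\lesssim\int_{\partial\Omega}|\tilde u|^2+\sqrt\ell\,hY_W .
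\]
This proves the bound on the defect. For small $\lambda_*$, item (b) now follows from \eqref{e:Y} and Chebyshev's inequality. Note that $nh/L\ge N\lambda^{-1/4}$.

In the same way, Lemma~\ref{l:loc} gives
\[
\iint_{\Theta_N}\big(X^2+|u^\ell-u^{\ell_N}|^2\big)\lesssim N^2/\ell+\ell_N^2s
\]
with probability at least $1-2e^{-s}$. The choice $s=N\lambda^{-1/4}$ yields (a). The choice $\ell=\ell_N$, $s=N^{5/4}$ yields \eqref{e:G0}. Summing over $\lambda$ and $h$, the exceptional probability is at most $\exp(-N\lambda_*^{-1/4}/2)$ for large $N$.
\end{proof}

\subsection{A Riccati inequality}\label{s:ric}
This subsection is deterministic, and its constants depend only on $V$ and $\mc K$. Fix compact rectangles $\mc K'$, $\mc K''$ on which $\tau''\ne0$, with $\mc K\subset\operatorname{int}\mc K'$ and $\mc K'\subset\operatorname{int}\mc K''$. Changing $(u,\tau)$ into $(-u,-\tau(-\,\cdot))$ if needed, we suppose $\tau''>0$ there. The sound speed is $c(r)=\sqrt{\tau'(r)}$.

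For $U=(r_U,p_U)\in\mc K''$ and $u\in\bb R^2$, write $c=c(r_U)$, $\Delta=u-U=(\Delta_r,\Delta_p)$, and
\begin{gather*}
a=c\Delta_r+\Delta_p,\qquad b=c\Delta_r-\Delta_p,\qquad g=\tau(r)-\tau(r_U)-c^2\Delta_r,\\
\eta_U=\eta(u)-\eta(U)-\eta'(U)\cdot\Delta,\qquad q_U=\Delta_p\,\big(\tau(r)-\tau(r_U)\big).
\end{gather*}
For all $u$ we have $|g|+|q_U|\lesssim|\Delta|^2$, and $\eta_U$ is comparable to $|\Delta|^2$. With $n=\tau''(r_U)/(8c^2)>0$, Taylor's formula gives
\begin{equation}\label{e:tay}
\begin{gathered}
g=n(a+b)^2+O(|\Delta|^3),\qquad \eta_U=\tfrac14(a^2+b^2)+O(|\Delta|^3),\\
q_U-c\eta_U=-\tfrac c2b^2+\tfrac n3(a+b)^2(a-2b)+O(|\Delta|^4).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:point}
There are $C_*,\Lambda_*,\kappa_*>0$ with the following property. For $U\in\mc K''$, $m\in[\frac12,2]$ and $u\in\bb R^2$, set
\[
\mc D=ma+C_*\eta_U,\qquad \mc J=mg+C_*(q_U-c\eta_U),\qquad s=-\frac{\Lambda_*\mc D}{\max(1,|\mc D|)} .
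\]
Then $-s\mc D-\mc J\ge\kappa_*|\Delta|^2$.
\end{lemma}

\begin{proof}
We first show that, for large $C_*$, we have $\mc J<0$ when $\mc D=0$ and $\Delta\ne0$. At such a point $|\Delta|\lesssim1/C_*$ and
\[
C_*(a^2+b^2)=-4ma\,\big(1+O(1/C_*)\big).
\]
By \eqref{e:tay}, $\mc J=-C_*cb^2/2+O(|\Delta|^2)$, which is negative if $b^2\ge C_*^{-1/2}(a^2+b^2)$. In the opposite case $C_*a=-4m+o(1)$ as $C_*\to\infty$, and
\[
\mc J\le na^2\big(m+C_*a/3+o(1)\big)=na^2\big(-m/3+o(1)\big)<0 .
\]

Fix $C_*$ large. Near $\Delta=0$, the leading part of $-s\mc D-\mc J$ is $\Lambda_*m^2a^2+C_*cb^2/2-mn(a+b)^2$, which is positive definite for large $\Lambda_*$. For large $|\Delta|$ we have $\mc D\gtrsim|\Delta|^2\gtrsim|\mc J|$. So the inequality holds for small and for large $|\Delta|$, and it persists when $\Lambda_*$ increases. On the remaining compact set it holds for large $\Lambda_*$, by the first part of the proof.
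\end{proof}

We fix $\Lambda=1+\Lambda_*+\sup c$. Let $\zeta(x)=\operatorname{sign}(x)(1-|x|)_+$ and
\[
S_yu(t,x)=\int\zeta(x'/y)\,u(t,x+x')\,dx' .
\]

\begin{lemma}\label{l:ric}
There are $D,C,\kappa,\delta_1>0$ with the following property. Let $y>0$, $0<\delta\le\delta_1$, $0<\nu\le1/8$, and
\[
A=\delta^{1-\nu},\qquad\rho=\delta^{1/4}y,\qquad Dy/\delta\le h\le2Dy/\delta .
\]
Let $u\in C^1$ satisfy \eqref{e:R} in an $h$-window $W$. Assume that
\begin{itemize}
\item[(W1)] the defect of $W$ and the mean of $|R|^2$ over $W$ are at most $\delta^{20}$;
\item[(W2)] for some $u_*=(r_*,p_*)\in\mc K'$, the mean of $|u-u_*|^2$ over each square of side $\rho$ in $W$ is at most $9A^2$.
\end{itemize}
Let $\hat u=(\chi_\rho\otimes\chi_\rho)*u$, $G=|u-\hat u|^2$, $G'=G\,\mathbf 1_{\{G>\kappa\delta^2\}}$ and $c_*=c(r_*)$. If $Z$ is within distance $h$ of the center of $W$ and $|S_yu(Z)|\ge\delta y$, then
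\begin{equation}\label{e:alt}
\int_{|x|\le2y}G'(Z+(0,x))\,dx\ge\kappa\delta y\qquad\text{or}\qquad\iint_{Z+\mc T}G'\ge\kappa\delta y^2,
\end{equation}
where $\mc T=\{|t|\le h,\ \big||x|-c_*|t|\big|\le CAh\}$.
\end{lemma}

\begin{proof}
Put the origin at $Z$. The hypotheses are preserved by the reflections $(x,p)\mapsto(-x,-p)$ and $(t,p)\mapsto(-t,-p)$, after symmetrizing $\mc K',\mc K''$ in $p$. They change the sign of the first and of the second component of $S_yu(0)$, respectively. So we may assume that $(c_*,1)\cdot S_yu(0)\ge4\kappa_0\delta y$ for a constant $\kappa_0>0$.

\emph{Step 1: the curve and the reference wave.} By (W1), (W2) and a first order expansion of $f$ at $u_*$,
\[
|\hat u-u_*|\lesssim A,\qquad|\nabla\hat u|\lesssim A/\rho,\qquad|\partial_t\hat u-\partial_xf(\hat u)|\lesssim A^2/\rho .
\]
Let $w=p+\int_0^rc$ and $z=p-\int_0^rc$ be the Riemann invariants, and let $\hat w,\hat z$ be their values at $\hat u$. Then
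\begin{equation}\label{e:wz}
|\partial_t\hat w-c_*\partial_x\hat w|+|\partial_t\hat z+c_*\partial_x\hat z|\lesssim A^2/\rho .
\end{equation}
Given a curve $\gamma$, let $\bar w(t)$ be the mean of $\hat w(t,\cdot)$ over $[\gamma(t)-y,\gamma(t)+y]$, and define $U(t,x)$ by
\[
w(U)=\bar w(t),\qquad z(U)=\hat z(t,x).
\]
Then $|U-u_*|\lesssim A$. We use the notation introduced before Lemma~\ref{l:point} with this $U$, and we take $m=(c_*/c)^{1/2}$. A subscript $\gamma$ denotes the value at $(t,\gamma(t))$. Choose $\gamma$ on $[0,h+y]$ such that
\[
\dot\gamma=-c_\gamma+s,\qquad\gamma(0)=0,
\]
where $s$ is the function in Lemma~\ref{l:point}, evaluated at $(t,\gamma(t))$. The right hand side is a continuous function of $(t,\gamma(t))$ bounded by $\Lambda$, so $\gamma$ exists by Peano's theorem. Note that $|s|\lesssim\min(1,|\Delta_\gamma|)$.

Let $\omega=(A+|s|)A/\rho$. By \eqref{e:wz}, $|\dot{\bar w}|\lesssim\omega$. Since $w(U)$ does not depend on $x$, we have $\partial_xf(U)=-c\,\partial_xU$. Hence $E:=\partial_tU-\partial_xf(U)$ satisfies
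\[
E=\partial_tU+c\,\partial_xU=O(\omega),\qquad(c,1)\cdot E=\dot{\bar w}.
\]
In particular $\partial_tc+c\,\partial_xc=O(\omega)$.

\emph{Step 2: balance laws.} Let $\psi=m(c,1)$. A direct computation gives
\begin{gather*}
\partial_tm-\partial_x(cm)=-\frac m{2c}(\partial_tc+c\,\partial_xc),\\
\partial_t\psi\cdot\Delta-\partial_x\psi\cdot(\Delta_p,c^2\Delta_r)=\frac{mb}{2c}(\partial_tc+c\,\partial_xc).
\end{gather*}
Set $\mc R=\omega|\Delta|+(A/\rho)(|\Delta|^2+|R|)$. From \eqref{e:R} we obtain
\begin{align}
\partial_t(ma)-\partial_x\big(m(ca+g)+\psi\cdot R\big)&=-m\dot{\bar w}+O(\mc R),\label{e:a}\\
\partial_t\eta_U-\partial_x\big(q_U+(\eta'(u)-\eta'(U))\cdot R\big)&=\Pi+O(\mc R).\label{e:eta}
\end{align}
The remainder in \eqref{e:eta} is exactly $-\eta''(U)E\cdot\Delta+\partial_x\eta'(U)\cdot((0,g)+R)$.

Let $Y(t,x)=\int_{\gamma(t)}^xm(t,x')\,dx'$. For $|x-\gamma|\le2y$,
\begin{equation}\label{e:Yt}
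\partial_tY=cm-m_\gamma s+O(\omega y).
\end{equation}
Denote by $\langle\cdot\rangle$ the mean over $\{|Y|<y\}$ with respect to $dY$, and set
\[
e(t)=\frac1y\int_{|x-\gamma|\le2y}G\,dx,\qquad e_R(t)=|R_\gamma|^2+\frac1y\int_{|x-\gamma|\le2y}|R|^2dx .
\]
By the definition of $U$,
\[
a=\hat w-\bar w+O(A^2+\sqrt G),\qquad b=O(A^2+\sqrt G),\qquad|\Delta|\lesssim A+\sqrt G .
\]
Since $\hat u$ and $U$ have the same value of $z$, the quantities $|\hat u-U|$ and $|\hat r-r_U|$ are comparable. Expanding $\tau$ at $\hat r$ and using $\tau''>0$, we get $g\ge\kappa_1|\Delta|^2-CG$ for some $\kappa_1>0$. Therefore, using also \eqref{e:tay},
\begin{equation}\label{e:av}
|\langle a\rangle|\lesssim A^2+\sqrt e,\quad\langle mg\rangle\ge\tfrac{\kappa_1}2\langle|\Delta|^2\rangle-Ce,\quad|q_U-c\eta_U|\lesssim A^3+G .
\end{equation}

\emph{Step 3: the differential inequality.} Let $\varphi=1-(\gamma-x)/y$ and
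\[
S(t)=\int\zeta(Y/y)\,ma\,dx,\qquad\Psi(t)=\int_{\gamma-y}^\gamma\varphi\,\eta_U\,dx\ge0 .
\]
The term $m\dot{\bar w}$ does not contribute to $\dot S$, because $\zeta$ is odd. Since $\zeta'$ is twice the Dirac mass at $0$ minus $\mathbf 1_{(-1,1)}$, equations \eqref{e:a}--\eqref{e:Yt} give
\begin{align*}
\tfrac12\dot S&=\langle mg\rangle+m_\gamma s\langle a\rangle-(sma+mg)_\gamma+O\big(\mc R_1+\sqrt{e_R}\big),\\
\dot\Psi&=(s\eta_U+q_U-c\eta_U)_\gamma-\frac1y\int_{\gamma-y}^\gamma(\dot\gamma\eta_U+q_U)\,dx+\int_{\gamma-y}^\gamma\varphi\,\Pi\,dx\\
&\qquad+O\big(\mc R_1+(|\Delta_\gamma|+A+\sqrt e)\sqrt{e_R}\big),
\end{align*}
where
\[
\mc R_1=\frac{Ay}\rho\Big[(A+|s|)(A+\sqrt e)+e+\sqrt{e_R}\Big].
\]
By \eqref{e:av}, the second term in $\dot\Psi$ is $O(e+A^3+|s|A^2)$. In $\frac12\dot S-C_*\dot\Psi$, the explicit terms evaluated on the curve add up to $-s\mc D-\mc J$, which is at least $\kappa_*|\Delta_\gamma|^2$. We absorb the factors $|s|$ and $|\Delta_\gamma|$ in the errors by Young's inequality. Since $A^3y/\rho\le\delta^{9/4}$, we find
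\[
\tfrac12\dot S-C_*\dot\Psi\ge\kappa_2\big(\langle|\Delta|^2\rangle+|\Delta_\gamma|^2\big)-C\big(e+\delta^{9/4}+\sqrt{e_R}+e_R\big)-C_*\int_{\gamma-y}^\gamma\varphi\,\Pi\,dx .
\]
By (W1), $\int_0^{h+y}(\sqrt{e_R}+e_R)\,dt\le\delta^3h$ for small $\delta$. The weight $\varphi$ is the average of the indicators of the strips $\{\gamma-l<x<\gamma\}$, $0<l<y$. So (W1) and $|u|^2\lesssim1+|\Delta|^2$ give
\[
\Big|\int_0^t\!\!\int_{\gamma-y}^\gamma\varphi\,\Pi\Big|\lesssim\delta^{20}\Big(h+\Psi(0)+\Psi(t)+\int_0^t\big(|\Delta_\gamma|^2+e\big)\Big).
\]
Integrating in time and discarding a positive multiple of $\Psi(t)$, we obtain for $t\le h+y$
\begin{equation}\label{e:ric}
S(t)\ge S(0)-C_2\Psi(0)-C_2\delta^{9/4}h-C_2\int_0^te+\kappa_2\int_0^t\big(\langle|\Delta|^2\rangle+|\Delta_\gamma|^2\big).
\end{equation}
The constants $C_2,\kappa_2$ do not depend on $D$, provided $\delta_1$ is small in terms of $D$.

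\emph{Step 4: conclusion.} Suppose that the first inequality in \eqref{e:alt} fails, so that $e(0)\le2\kappa\delta$. Then $\Psi(0)\lesssim(A^2+\kappa\delta)y$. As $w(U)$ is constant in $x$, the function $(c_*,1)\cdot U(0,\cdot)$ is constant up to $O(A^2)$. Hence
\[
S(0)=(c_*,1)\cdot S_yu(0)+O\big(yA(A+\sqrt\delta)\big).
\]
For small $\kappa$ and $\delta_1$, the first three terms on the right of \eqref{e:ric} thus add up to at least $3\kappa_0\delta y$.

Let $t_*$ be the largest $t\le h$ such that $C_2\int_0^te\le\kappa_0\delta y$. Since $S^2\lesssim y^2\langle|\Delta|^2\rangle$,
\[
S(t)\ge2\kappa_0\delta y+\kappa_3y^{-2}\int_0^tS^2\qquad\text{for }t\le t_* .
\]
A continuous function can satisfy this only for $t<y/(2\kappa_0\kappa_3\delta)$. Taking $D=1/(\kappa_0\kappa_3)$, we get $t_*<h$. So the integral of $G$ over the tube $\{0<t<t_*,\ |x-\gamma|\le2y\}$ equals $\kappa_0\delta y^2/C_2$. The tube has area at most $8Dy^2/\delta$. Hence, for small $\kappa$, the integral of $G'$ over it is at least $\kappa\delta y^2$.

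It remains to check that the tube lies in $\mc T$. Average \eqref{e:ric} over $t\in[t_*,t_*+y]$. By (W2), the means of $|S|$ and $e$ over this interval are $O(yA)$ and $O(A^2)$. Thus $\int_0^{t_*}|\Delta_\gamma|^2\lesssim yA$, and $\int_0^{t_*}|s|\lesssim\sqrt{hyA}\lesssim Ah$. It follows that $|\gamma(t)+c_*t|+2y\lesssim Ah$ for $t\le t_*$.
\end{proof}

\subsection{Regularity}
Set
\[
\beta=\theta/4,\qquad\nu=\beta/8,\qquad k=5/\nu,\qquad\alpha=\beta/k .
\]
For a function $\phi$ on $\bb R\times(\bb R/N\bb Z)$ let
\[
[\phi]=\sup_{\delta>0}\delta\,\big(N^{-2}\operatorname{area}\{|\phi|>\delta\}\big)^{1/k}.
\]
This weak $L_k$ quasinorm is equivalent to a norm, and
\begin{equation}\label{e:weak}
\iint|\phi|^2\mathbf 1_{\{|\phi|>\delta\}}\lesssim N^2\delta^{2-k}[\phi]^k .
\end{equation}
If $|\phi|\lesssim1$, then $[\phi]^k\lesssim N^{-2}\iint|\phi|^2$.

Fix a realization in $\mc A_N\cap\mc G_N$, and regard the function $\bar u$ in \eqref{e:A} as a function on $\Theta_N$. Let $u^\flat$ be the projection of $u^{\ell_N}$ on the ball of center $\bar u$ and radius $\delta_0$, extended by zero outside $\Theta_N$. For small $\delta_0$ it takes values in $\mc K'$ on $\Theta_N$. By \eqref{e:A} and Proposition~\ref{p:good}(a),
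\begin{equation}\label{e:flat}
\iint_{\Theta_N}\big(|R|^2+|\tilde u-u^\flat|^2\big)\le4\lambda^{\theta/2}N^2
\end{equation}
for each $\lambda$ as in that proposition. Below, $C$ depends only on $V,\mc K,\theta$. The constant $C'$ may also depend on $\delta_0,\lambda_*,M,T$, but not on $N$ or on the realization.

\begin{proposition}\label{p:reg}
If $\delta_0$ is small enough, depending only on $V,\mc K,\theta$, then
\[
\mc B:=\sup_{Z\in\bb R^2}\Big(\frac N{\max(|Z|,1)}\Big)^\alpha\,[u^\flat(\cdot+Z)-u^\flat]\le C' .
\]
\end{proposition}

\begin{proof}
Clearly $\mc B<\infty$.

\emph{Step 1.} Let $\lambda\in[N^{-4/5},1]$ be a power of $2$ and let $y=\lambda N$. We claim that
\begin{equation}\label{e:S}
[y^{-1}S_yu^\flat]\le\mc B'\lambda^\alpha,\qquad\mc B':=C\delta_0^{\alpha/8}\mc B+C' .
\end{equation}
For $\lambda>\lambda_*$ this is trivial. For $\lambda\le\lambda_*$ it suffices to show that, for every $\delta>0$,
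\begin{equation}\label{e:lev}
\delta^kN^{-2}\operatorname{area}\{|S_yu^\flat|>2\delta y\}\le\big(C\delta_0^{\beta/8}\mc B^k+C'\big)\lambda^\beta .
\end{equation}
If $\delta\le\lambda^\alpha$, this is again trivial. If $\delta\ge\delta_0$, the set is contained in $\{|S_y\bar u|>\delta y\}$. That set has area at most $CM\lambda N^2/\delta$, and it is empty for large $\delta$.

Let then $\lambda^\alpha<\delta<\delta_0$, so that $\lambda^{\theta/5}\le\delta^{20}$. Take $A,\rho,h$ as in Lemma~\ref{l:ric}, with $h/N$ a power of $2$. We may assume $\lambda_*$ so small that $h\le\lambda^{3/4}N$. To a point $Z$ we assign the window whose center is the nearest point of $h\bb Z^2$. We shall apply Lemma~\ref{l:ric} to $\tilde u$, with $u_*$ the mean of $u^\flat$ over the window.

We first discard the points $Z$ for which one of the following holds:
\begin{itemize}
\item the window is not contained in $\Theta_N$, or (W1) fails;
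\item the mean of $|\tilde u-u^\flat|^2$ over the window exceeds $\delta^{20}$;
\item $|S_y(\tilde u-u^\flat)(Z)|>\delta y$.
\end{itemize}
By Proposition~\ref{p:good}(b) and \eqref{e:flat}, they cover an area at most $C'\lambda^\beta N^2$.

If (W2) fails in one of the remaining windows, then the mean of $|u^\flat-u_*|^2$ over some square of side $\rho$ is at least $4A^2$. Hence
\[
\iint_W|u^\flat-u_*|^2\mathbf 1_{\{|u^\flat-u_*|>A\}}\ge A^2\rho^2 .
\]
On $W$, the function $|u^\flat-u_*|$ is at most $C$ times the mean of $|u^\flat(\cdot+Z')-u^\flat|$ over $|Z'|\le Ch$. The quasinorm of this mean is at most $C\mc B(\lambda/\delta)^\alpha$. By \eqref{e:weak} and $\nu k=5$, these windows cover an area at most
\[
C(h/\rho)^2A^{-k}\mc B^k(\lambda/\delta)^\beta N^2\le C\delta^{2-k}\mc B^k\lambda^\beta N^2 .
\]

At all other points of the set in \eqref{e:lev}, the alternative \eqref{e:alt} holds. Since $\operatorname{area}\mc T\le CAh^2$, Fubini's theorem bounds their area by
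\[
C\Big(\frac1\delta+\frac{Ah^2}{\delta y^2}\Big)\iint G'\le C\delta^{-2-\nu}\iint G',
\]
where $G'$ is integrated over $\rho\le t\le TN-\rho$. We have $[u^\flat-(\chi_\rho\otimes\chi_\rho)*u^\flat]\le C\mc B(\delta^{1/4}\lambda)^\alpha$. So \eqref{e:weak} and \eqref{e:flat} give
\[
N^{-2}\iint G'\le C\delta^{2-k+\beta/4}\mc B^k\lambda^\beta+C\lambda^{\theta/2}.
\]
As $\beta/4-\nu=\beta/8$, the three contributions add up to \eqref{e:lev}.

\emph{Step 2: increments in space.} Let $\iota_y=(2y)^{-1}\mathbf 1_{[-y,y]}$ and $\jmath_y=\iota_y*\iota_y*\iota_y$, acting in $x$. Since $\iota_y*u-u=\frac12\partial_xS_yu$,
\[
(\jmath_{2y}-\jmath_y)*u^\flat=\tfrac12\,\partial_x\big(\iota_{2y}*\iota_{2y}+\iota_{2y}*\iota_y+\iota_y*\iota_y\big)*\big(S_{2y}u^\flat-S_yu^\flat\big).
\]
By \eqref{e:S}, this function has quasinorm at most $C\mc B'\lambda^\alpha$, and its $x$-derivative has quasinorm at most $C\mc B'\lambda^\alpha/y$. Let $y_0\le2N^{1/5}$ be the least admissible value of $y$. By \eqref{e:A} and \eqref{e:G0},
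\[
[u^\flat-\jmath_{y_0}*u^\flat]^k\le C(N^{-\theta}+y_0^2N^{-1/2})\le CN^{-\beta}.
\]
Finally, $\jmath_N*u^\flat$ does not depend on $x$. Summing over the dyadic scales from $y_0$ to $N$, we get
\begin{equation}\label{e:sp}
[u^\flat(\cdot+(0,x))-u^\flat]\le C\mc B'\big(\max(|x|,1)/N\big)^\alpha .
\end{equation}

\emph{Step 3: increments in time.} Let $0<s\le\lambda_*N/2$, larger $s$ being trivial. Let $y=\lambda N$ be the least admissible scale with $y\ge s$, and put $\bar s=\max(s,1)/N$. By Step 2, $[u^\flat-\jmath_y*u^\flat]\le C\mc B'\bar s^\alpha$. By \eqref{e:R} and \eqref{e:flat},
\[
\jmath_y*u^\flat(t+s)-\jmath_y*u^\flat(t)=\int_t^{t+s}\partial_x\jmath_y*f(u^\flat)\,dt'+\phi,
\]
where $|\phi|\le C$ and $N^{-2}\iint|\phi|^2\le C\lambda^{\theta/2}\le C\bar s^\beta$. This includes the contribution of the times within $s$ of $0$ and $TN$. By \eqref{e:sp}, the integral has quasinorm at most $C(s/y)\mc B'\lambda^\alpha\le C\mc B'\bar s^\alpha$.

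Steps 2 and 3 give $\mc B\le C\delta_0^{\alpha/8}\mc B+C'$. We choose $\delta_0$ so that $C\delta_0^{\alpha/8}\le1/2$.
\end{proof}

\subsection{Large deviations with speed $N$}

\begin{proof}[Proof of Theorem~\ref{t:main}: item (i)]
We realize $\bb P_N$ as the measure with density $(d\mu_N/d\pi)(\xi(0))$ with respect to $\bb P$. By \textbf{H3)}, $\bb P_N(\mc G_N^c)^2\le e^{C_0N}\bb P(\mc G_N^c)$. So we may choose $\mc G_N$ with $\bb P_N(\mc G_N^c)\le e^{-KN}$. On $\mc A_N\cap\mc G_N$, Proposition~\ref{p:reg} gives, in macroscopic variables,
\[
\|u_N-u^\flat\|_{L_2}\le N^{-\theta/2},\qquad\|u^\flat(\cdot+Z)-u^\flat\|_{L_2}\le C_K\max(|Z|,N^{-1})^\alpha .
\]
Let $\mc C_K$ be the set of weak solutions with values in $\mc K'$ and $L_2$ modulus of continuity at most $C_K|Z|^\alpha$. It is compact.

Consider realizations in $\mc A_N\cap\mc G_N$ along a sequence $N\to\infty$. By the Kolmogorov--Riesz criterion, a subsequence of $u_N$ converges in $L_2$ to a function $u$ with values in $\mc K'$ and with this modulus. By \eqref{e:R} and Proposition~\ref{p:good}(a), for every test function $\varphi$ and every dyadic $\lambda\le\lambda_*$,
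\[
\Big|\iint\big(u\,\partial_t\varphi-f(u)\,\partial_x\varphi\big)\Big|\le C_\varphi\lambda^{\theta/4}.
\]
Hence $u\in\mc C_K$. It follows that $\mc A_N\cap\mc G_N\subset\{u_N\in\mc O\}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: item (ii)]
Let $\varphi$ be as in the definition of $H$, and let $K>0$. We first prove that
\begin{equation}\label{e:ub}
\varlimsup_N\frac1N\log\bb P_N\big(P_\varphi(u_N)\ge K\big)\le-K .
\end{equation}
We work on the time interval $[0,TN]$, to which Section~\ref{s:law} applies without change. We may assume that the event has probability at least $e^{-KN}$. Let $\bb Q$ be $\bb P_N$ conditioned on it, and $\bb Q_0$ its initial law. The entropy inequality and \textbf{H3)} give
\[
\Ent(\bb Q|\bb P)\le CN,\qquad\Ent(\bb Q|\bb P)-\Ent(\bb Q_0|\pi)\le\Ent(\bb Q|\bb P_N).
\]
In particular $\bb E^{\bb Q}\sum_i|\xi_i(t)|^2\le CN$. Approximate the density of $\bb Q$ in $L_2(\bb P)$ by regular ones. For these, the difference of entropies above equals $\frac12\int\sum_i\|v_i\|^2dt$. Both entropies, and the expectations of functions of quadratic growth, pass to the limit.

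Take $\ell=\ell_N$ and $L=\lfloor\lambda N\rfloor$, with $\lambda$ small. Write $\varphi$ as the sum of two nonnegative smooth functions, each supported in a proper arc of $\bb T$. Replace each of them by its bilinear interpolation on the grid of mesh $L/N$. This changes $\varphi$ by $O(\lambda)$ in the Lipschitz norm. In microscopic variables, the new function is a combination with nonnegative coefficients of functions $\varphi_\Sigma$, with $\Sigma$ a single square. By \eqref{e:dir}, the mean of $\eps^2$ over $\Theta_N$ is $O(1/\ell_N+\ell_N^2/N)$, so the mean of $\mc E$ tends to zero. Lemma~\ref{l:law} now yields
\[
K\le\bb E^{\bb Q}P_\varphi(u_N)\le N^{-1}\Ent(\bb Q|\bb P_N)+C\lambda+o(1).
\]
Letting $N\to\infty$ and then $\lambda\to0$ proves \eqref{e:ub}.

Let now $0<K<\inf_{\mc C}H$. Finitely many open sets $\{P_\varphi>K\}$ cover the compact set $\mc C\cap\mc C_K$. Apply item (i) with $\mc O$ equal to the union of these sets and of the complement of $\mc C$, and apply \eqref{e:ub} to each of them.
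\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hydro}]
By item (i), the distance from $u_N$ to $\mc C_1$ tends to zero in probability. So the laws are tight and their limit points are carried by $\mc C_1$. The entropy inequality follows from \eqref{e:ub}.

Since $\Ent(\bb P_N|\bb P)\le CN$, we have $\bb E^{\bb P_N}\sum_i|J_i(t)|\le CN$. By \eqref{e:sde}, for smooth $\phi$,
\[
\bb E^{\bb P_N}\Big|\int_{\bb T}\big(u_N(t)-u_N(0)\big)\phi\,dx\Big|\le C_\phi t+o(1),
\]
uniformly in $t\le T$. A bounded weak solution is weakly continuous in time, and this estimate identifies its initial value with $u_0$.
\end{proof}

\appendix
\section{Local equilibrium}

We use the following classical facts \cite{BGL}. Let a probability measure on a Euclidean space have a potential whose Hessian is bounded below by a positive constant. Then it satisfies the logarithmic Sobolev and Poincar\'e inequalities, and Lipschitz functions have Gaussian concentration, with constants depending only on that bound. This applies to the exponential tilts of $\pi_0$. It also applies to the canonical measure $\pi_{n,u}$, namely $\pi_0^{\otimes n}$ conditioned on $\sum_i\xi_i=nu$.

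\begin{proof}[Proof of Lemma~\ref{l:loc}]
Consider an interval of $n$ sites. The squared gradient along $\{\sum_i\xi_i=nu\}$ is at most $Cn^2\sum_i|\nabla_{\xi_{i+1}}-\nabla_{\xi_i}|^2$. So the marginal of $\varrho_t\pi$ on this interval, conditioned on $u$, has expected entropy at most $Cn^2\sum_id_i$ with respect to $\pi_{n,u}$. Here the sums run over the interval.

Let $\phi\ge0$ be a $Cn^{-1/2}$-Lipschitz function of these sites, with mean at most $a$ under every $\pi_{n,u}$. Gaussian concentration and the entropy inequality give
\begin{equation}\label{e:app}
\|\phi\|^2\lesssim a^2+n^{-1}+n\sum_id_i .
\end{equation}

We next estimate the canonical means. Let $\tau_n(r)$ be the mean of $V'(r_1)$ under $\pi_{n,u}$. The function $-n\tau_n$ is the logarithmic derivative of the density of $\bar r=n^{-1}\sum_ir_i$ under $\pi_0^{\otimes n}$. This density is log-concave, and $\tau_n'$ is the canonical mean of $V''$ minus a variance. Hence $0\le\tau_n'\le\sup V''$. Under the tilted product measure with mean $u$, the variable $\tau_n(\bar r)$ has expectation $\tau(r)$, and $\bar r$ has variance $O(1/n)$. Therefore $|\tau_n-\tau|\lesssim n^{-1/2}$, uniformly.

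By exchangeability, the canonical means of $\xi_i,\ms m_i,J_i$ do not depend on $i$, and they are $u,\eta'(u),f(u)$ up to $O(n^{-1/2})$. By the Poincar\'e inequality, for $n\gtrsim\ell$ and $j=0,1,2$, the variables
\[
\ms m_I-\eta'(u),\qquad\ell^j\partial_x^j(u^\ell-u),\qquad\ell^j\partial_x^j(J^\ell-f(u))
\]
are $O(\ell^{-1/2})$ in $L_2(\pi_{n,u})$. The supremum in $X_0$ is bounded by a mean plus the integral of a derivative, so $X_0$ is also $O(\ell^{-1/2})$ in $L_2(\pi_{n,u})$.

The first claim now follows from \eqref{e:app} on the interval $\{|i-x|\le10\ell\}$. For the second, apply \eqref{e:app} with $n$ of order $\ell_N$, taking for $\phi$ the root mean square of $u^\ell-u^{\ell_N}$ over an interval of length $\ell_N$, and sum over such intervals.
\end{proof}

\end{document}
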